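\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\rmfamily}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{construction}[theorem]{Construction}{\bfseries}{\rmfamily}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\lift}{\mathcal{H}^{\uparrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\old}{\mathsf{old}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\learn}{\mathsf{L}}
\newcommand{\Lreg}{\mathsf{L}_{\mathsf{reg}}}
\newcommand{\ssum}{\mathop{\sum\nolimits^{*}}}

\begin{document}
\title{Learning Unambiguous and Weighted\\ Register Automata}
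\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Learning Unambiguous and Weighted Register Automata}
\institute{}
\maketitle

\begin{abstract}
Over a finite alphabet, automata weighted over a field, and with them the languages of unambiguous automata, can be learned in polynomial time from membership and equivalence queries. We prove the corresponding theorem for infinite alphabets. Our algorithm learns every weighted register automaton, and hence the language of every unambiguous one. Data values may be compared for equality or for order, and guessing is allowed. For a target with $n$ states and $k$ registers, the number of queries is polynomial in the counterexample length and in $n\cdot k!$ (equality) or $n\cdot 2^k$ (order). This dependence on $n$ and $k$ is optimal up to a polynomial. The running time is polynomial for each fixed $k$, and the output is a weighted automaton with the least possible number of registers. The proof rests on an inclusion--exclusion form of name dropping, which represents every weighted register automaton by an ordinary weighted automaton reading instructions for allocating and dropping names. The query bounds extend to data trees, to bounded ambiguity, and to unambiguous timed automata.
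\end{abstract}

\section{Introduction}

Active automata learning reconstructs a model of a black box from experiments. It goes back to Angluin's theorem that deterministic finite automata can be learned in polynomial time from membership and equivalence queries~\cite{angluin}, and it has become a standard method for analysing implementations of protocols~\cite{vaandrager}. The theorem generalises to automata weighted over a field~\cite{bv,beimel}. By counting runs, this covers the \emph{unambiguous} automata, which have at most one accepting run on each input. Learning arbitrary non-deterministic automata is cryptographically hard~\cite{ak}.

Systems that handle identifiers, sequence numbers or timestamps are modelled by register automata~\cite{kf} or nominal automata~\cite{bkl}, and here much less is known. Since these automata can be enumerated, the question is which of them can be learned \emph{efficiently}. Almost all algorithms assume determinism, which over infinite alphabets costs expressive power. The exceptions concern two special classes: the residual automata of Moerman and Sammartino~\cite{ms}, and bar automata~\cite{skmw}, for which Frank, Milius, Rot and Urbat~\cite{fmru} reduce learning to the case of finite alphabets. Neither class contains the language `the last value is new', although it has an unambiguous automaton with two states and one register.

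The natural candidates for a general theorem are the weighted register automata of Boja\'nczyk, Fijalkow, Klin and Moerman~\cite{bfkm}. They subsume deterministic and unambiguous register automata, and their equivalence problem is decidable. To our knowledge, no efficient learning algorithm has been available for weighted or for unambiguous register automata, even with one register.

\mypar{Contribution}
We give a learning algorithm for all weighted register automata, over any field and over both standard data domains, $(\Q,=)$ and $(\Q,<)$. For a target with $n$ states and $k$ registers, in the normal form of Definition~\ref{def:wra}, put
\[ N=n\cdot k!\quad\text{(equality)},\qquad\qquad N=n\cdot 2^k\quad\text{(order)}. \]
Let $\Sigma$ be the finite set of labels and let $m$ bound the length of counterexamples. Our learner knows neither $n$ nor $k$. It asks $\mathrm{poly}(N,|\Sigma|,m)$ queries, runs in time $\mathrm{poly}(N,|\Sigma|,m)\cdot m^k$, and returns an automaton with the least possible number of registers (Theorem~\ref{thm:main}). The query bound also holds for data trees. Every learner needs $\sqrt N$ queries, already for unambiguous targets (Proposition~\ref{prop:lower}).

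Over the two-element field, the algorithm learns from ordinary yes/no queries the languages of unambiguous register automata with guessing, of register automata of bounded ambiguity, and of unambiguous timed automata (Section~\ref{sec:lang}). As over finite alphabets, the hypotheses are then still weighted automata.

The main obstacle is that a prefix of a counterexample can pass arbitrarily many values to the suffix. A deterministic automaton remembers only $k$ of them. In a non-deterministic one, different runs remember different values, so there may be no value that can safely be forgotten. We therefore forget values in all possible ways at once, with signs: a prefix with $k+1$ distinguished values behaves like a fixed alternating sum of prefixes with $k$ distinguished values (Proposition~\ref{prop:drop}). This identity is the same for all automata with $k$ registers, so the learner can use it without knowing the target. It turns hypotheses over a finite alphabet into register automata, and it turns arbitrary counterexamples into words over that alphabet. It also gives a characterisation of the functions computed with $k$ registers (Theorem~\ref{thm:rep}).

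\mypar{Related Work}
The architecture of our learner is that of Frank et al.~\cite{fmru}: an arbitrary learner for finite alphabets, a teaching assistant that translates its queries, and a restart whenever the alphabet proves too small. Our instruction words are modelled on bar strings~\cite{skmw} and on the symbolic words of session automata~\cite{bhlm}. For ordered data they resemble the insertion encoding of permutations~\cite{alr}. Alternating sums over independent displacements of data values appear as `cogs' in the finite length theorem of Boja\'nczyk et al.~\cite{bfkm}. Generic and infinitesimally displaced values were used by Przyby\l{}ek~\cite{prz} to describe duals of orbit-finite vector spaces. We combine these ideas into a rewriting rule that a register automaton can execute.

For deterministic nominal automata, the bound of Moerman et al.~\cite{mssks} grows at least like $n!$, as observed by Zhou~\cite{zhou}. Zhou obtains $n^{O(k)}/k^k$ queries, independently of $m$ and with deterministic hypotheses, but gives no bound on running time. In our query bound, the exponent of $n$ does not depend on $k$. The algorithms of~\cite{chjs,dierl,fjst}, and of~\cite{nts} for trees, also treat deterministic languages only. Balachander et al.~\cite{bfgt} learn a subclass of deterministic automata in polynomial time using an additional oracle for memorable values. The learners for timed automata with several clocks in~\cite{waga,tza} assume determinism as well.

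Our results do not subsume residual automata, or bar automata under local freshness. Both accept the language `some value occurs twice', which has no weighted register automaton over the two-element field~\cite{ybls}.

\section{Active Automata Learning}\label{sec:mat}

We fix a field $\F$ and write $[j]=\{1,\dots,j\}$. In Angluin's framework, a learner identifies an unknown function $f$ with values in $\F$ by putting two kinds of questions to a teacher.
\begin{description}
\item[Membership Queries:] Given an input $w$, what is $f(w)$?
\item[Equivalence Queries:] Does a given hypothesis compute $f$? If it does not, the teacher supplies an arbitrary input on which it is wrong.
\end{description}
A language is identified with its characteristic function into the two-element field $\F_2$, for which these are the usual queries. Throughout, $m\ge2$ bounds the size of the counterexamples. A field operation counts as one step.

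\mypar{Weighted Word Automata}
A weighted automaton $\Hy$ of dimension $r$ over a finite alphabet $\Gamma$ consists of a row vector $\lambda\in\F^r$, matrices $M_\gamma\in\F^{r\times r}$ for $\gamma\in\Gamma$, and a column vector $\eta\in\F^r$. It computes $\Hy(x)=\lambda M_x\eta$, where $M_x$ is the product of the matrices of the letters of $x$.

\mypar{Weighted Tree Automata}
If $\Gamma$ is ranked, each $\ell$-ary symbol is instead assigned a multilinear map $M_\gamma\colon(\F^r)^\ell\to\F^r$. Bottom-up evaluation of a tree $x$ gives a vector $e(x)$, and $\Hy(x)=e(x)\eta$. To treat words and trees alike, we write $xy$ for the result of plugging the tree $x$ into the hole of the context $y$.

The \emph{rank} of a function $g$ on words or trees is the rank of the matrix $(g(xy))_{x,y}$. We rely on the following results.

\begin{fact}\label{fact}
\begin{enumerate}
\item A function of finite rank $r$ is computed by a weighted word or tree automaton of dimension $r$~\cite{fliess,blb}.
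\item There is a learner for functions on $\Gamma^*$ of unknown finite rank $r$ that asks at most $r+1$ equivalence queries and $O((|\Gamma|+\log m)r^2)$ membership queries. Its hypotheses are weighted automata, and its running time is polynomial in $r$, $|\Gamma|$ and $m$~\cite{beimel}.
\item For trees of bounded arity there is a learner, with weighted tree automata as hypotheses, that asks at most $r+1$ equivalence queries and $\mathrm{poly}(r,|\Gamma|,m)$ membership queries~\cite{ho,mw}.
\end{enumerate}
\end{fact}

\section{Data Languages and Register Automata}\label{sec:ra}

\mypar{Data Words and Trees}
Data values are rational numbers, and all intervals are intervals of rationals. We treat two cases in parallel. An \emph{embedding} is a map from a subset of $\Q$ to $\Q$ that is injective (in the \emph{equality case}) or strictly increasing (in the \emph{order case}). A tuple of values is \emph{proper} if its entries are pairwise distinct or strictly increasing, respectively.

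A \emph{data word} is a word over $\Sigma\times\Q$. For ranked $\Sigma$, a \emph{data tree} is a $\Sigma$-tree with a value at every node. Two finite objects containing values are \emph{similar} if one arises from the other by applying a single embedding to all its values. A function is \emph{invariant} if it agrees on similar arguments.

\begin{defn}\label{def:wra}
A \emph{weighted register automaton} (WRA) with $k$ registers has a finite set of states. Each state $q$ has an arity in $\{0,\dots,k\}$, an initial weight and a final weight. A \emph{configuration} is a pair $(q,\bar a)$, where $\bar a$ is a proper tuple whose length is the arity of $q$. An invariant function assigns a weight to each triple $(c,(\sigma,d),c')$ of a configuration, a letter and a configuration.

A \emph{run} on a word $w$ is a sequence of $|w|+1$ configurations. Its weight is the product of its initial, transition and final weights. We require that each word has only finitely many runs of non-zero weight. The automaton \emph{computes} the invariant function that sends a word to the sum of these weights.

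On trees there are no initial weights, transitions have the form $(c_1,\dots,c_\ell,(\sigma,d),c)$ for $\ell$-ary $\sigma$, and a run labels the nodes with configurations.
\end{defn}

A WRA is \emph{non-guessing} if its states of non-zero initial weight have arity $0$, and its non-zero transitions store only values taken from their source configurations or from the current letter. This is assumed in~\cite{bfkm}. We do not assume it of the target.

\begin{remark}\label{rem:nf}
Automata whose registers may be empty, equal or unsorted are brought into the above form by recording that information in the state. This multiplies the number of states by at most $(k+1)^k$ and preserves runs one-to-one. A non-deterministic register automaton is given by the same data with weights $0$ and $1$, without the finiteness requirement. If it is unambiguous, it is a WRA that computes the characteristic function of its language, over every field.
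\end{remark}

\begin{example}\label{ex:new}
Consider the empty word together with all words whose last value does not occur earlier. An unambiguous automaton guesses the last value at the start and checks that it is first read at the end. This language is neither residual nor accepted by a non-deterministic automaton without guessing~\cite{ms}. In the order case, a WRA over $\Q$ with one register counts the inversions of a word.
\end{example}

The only property of WRAs that we need is that they factor through configurations. Here $u$ and $v$ are two words, or a tree and a context. The proof is in Appendix~\ref{app:ra}.

\begin{lemma}\label{lem:cut}
If a WRA computes $f$, then there are invariant functions $\alpha$ and $\beta$ such that $f(uv)=\sum_c\alpha(u,c)\,\beta(c,v)$ for all $u$ and $v$. The sum ranges over all configurations and has finitely many non-zero terms.
\end{lemma}

\section{Dropping Names with Signs}\label{sec:drop}

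We now represent WRAs by weighted automata over a finite alphabet. This section treats words; trees are treated in Appendix~\ref{app:trees}. Fix a number $\kappa\ge0$, which will be the number of registers of the hypotheses.

\mypar{Programs}
A program is a sequence of instructions that builds a data word. Write a positive value as $i+\xi$ with $i$ an integer and $0\le\xi<1$, and call $i$ its \emph{cluster}. The integer $i$ stands for the content of register $i$. The other values of cluster $i$ have been forgotten; one should think of them as lying infinitesimally above that register. For $I\subseteq[\kappa+1]$ let
\[
\mu_I(i+\xi)=\begin{cases} i+\xi/2 & \text{if } i\notin I,\\ (i-1)+(1+\xi)/2 & \text{if } i\in I.\end{cases}
\]
This map is strictly increasing. It moves each cluster in $I$ into the upper half of the cluster below. If $I\neq\emptyset$, its image misses the cluster $\max I$.

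\begin{defn}\label{def:prog}
The alphabet $\Gamma_\kappa$ consists of the instructions $\old(\sigma,i)$, $\new(\sigma,i)$ and $\drop(I)$, where $\sigma\in\Sigma$, $i\in[\kappa+1]$ and $\emptyset\ne I\subseteq[\kappa+1]$. A \emph{program} $x\in\Gamma_\kappa^*$ has a \emph{height} $j$ and denotes a data word $\sem x$ with values in $(0,j+1)$. The empty word $\varepsilon$ is a program of height $0$ and denotes the empty word. Let $x$ be a program of height $j$.
\begin{enumerate}
\item If $i\le j\le\kappa$, then $x\,\old(\sigma,i)$ is a program of height $j$. Its word is $\sem x(\sigma,i)$.
\item If $j\le\kappa$ and $i\le j+1$, then $x\,\new(\sigma,i)$ is a program of height $j+1$. Its word arises from $\sem x$ by adding $1$ to all values $\ge i$ and then appending $(\sigma,i)$.
\item If $j>\kappa$, then $x\,\drop(I)$ is a program of height $j-1$. Its word arises from $\sem x$ by applying $\mu_I$ and then subtracting $1$ from all values $\ge\max I$.
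\end{enumerate}
For an invariant function $f$, define $f_\kappa\colon\Gamma_\kappa^*\to\F$ by $f_\kappa(x)=f(\sem x)$ if $x$ is a program, and $f_\kappa(x)=0$ otherwise.
\end{defn}

\begin{example}
Let $\kappa=1$ and omit labels. The program $\new(1)\,(\new(2)\,\drop(\{2\}))^2$ denotes the word with values $1,\frac54,\frac32$. Higher powers give increasing words of every length. In general, $\new$ and $\old$ play the roles of the bar letters and the plain letters of a bar string.
\end{example}

\begin{proposition}[Finite Rank]\label{prop:rank}
Let $f$ be computed by a WRA with $n$ states and $k$ registers. For every $\kappa\le k$, the rank of $f_\kappa$ is at most
\[ R=(k+2)\,n\,(2k+4)^k\quad\text{(equality)},\qquad R=(k+2)\,n\,2^{5k+6}\quad\text{(order)}. \]
In both cases $R$ is polynomial in $N$.
\end{proposition}

The reason is that later instructions cannot tell apart the forgotten values of one cluster, so the configurations in Lemma~\ref{lem:cut} fall into few groups, each contributing rank at most one. The proof is in Appendix~\ref{app:rank}.

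\mypar{The Dropping Identity}
Let $x$ be a program of height $j$, and let $\bar a$ be a proper tuple of $j$ positive integers. Put $a_0=0$. We write $x[\bar a]$ for the word obtained from $\sem x$ by the embedding $i+\xi\mapsto a_i+\xi$.

For any proper tuple $\bar a$ of length $j\le\kappa$ and any letter $(\sigma,d)$, define $\step(\bar a,\sigma,d)=(\gamma,\bar b)$ as follows. If $d=a_i$ with $i\in[j]$, then $\gamma=\old(\sigma,i)$ and $\bar b=\bar a$. Otherwise $\bar b$ arises by inserting $d$ into $\bar a$, at the end in the equality case and at its sorted position in the order case. If this position is $i$, then $\gamma=\new(\sigma,i)$. For positive integer values, the definitions give
\begin{equation}\label{eq:read}
x[\bar a]\,(\sigma,d)=(x\gamma)[\bar b].
\end{equation}
So a program can follow the input until it holds $\kappa+1$ values. The next result says how to continue. We write $\bar b^I$ for $\bar b$ without its entry at position $\max I$.

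\begin{proposition}[Dropping Identity]\label{prop:drop}
Let $f$ be computed by a WRA with $\kappa$ registers. For every program $x$ of height $\kappa+1$, every proper tuple $\bar b$ of $\kappa+1$ positive integers, and every word $v$ with positive integer values,
\begin{equation}\tag{$\mathrm D_\kappa$}
f\bigl(x[\bar b]\,v\bigr)=\sum_{\emptyset\ne I\subseteq[\kappa+1]}(-1)^{|I|+1}\,f\bigl((x\,\drop(I))[\bar b^I]\,v\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $I\subseteq[\kappa+1]$, let $u^I$ arise from $\sem x$ by replacing each value $i+\xi$ with
\[ b_i+\xi/2\quad\text{if } i\notin I,\qquad\qquad b_{i-1}+(1+\xi)/2\quad\text{if } i\in I. \]
If $I\ne\emptyset$, then $u^I=(x\,\drop(I))[\bar b^I]$. The word $u^\emptyset v$ is similar to $x[\bar b]v$, because it arises by halving all fractional parts. By Lemma~\ref{lem:cut} it therefore suffices to show, for every configuration $c$, that
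\begin{equation}\label{eq:cancel}
\sum_{I\subseteq[\kappa+1]}(-1)^{|I|}\,\alpha(u^I,c)=0.
\end{equation}
For $i\in[\kappa+1]$ put
\[
J_i=\begin{cases}
[b_{i-1}+\frac12,\,b_{i-1}+1)\cup[b_i,\,b_i+\frac12) & \text{(equality)},\\[2pt]
[b_{i-1}+\frac12,\,b_i+\frac12) & \text{(order)}.
\end{cases}
\]
These $\kappa+1$ sets are pairwise disjoint. In every $u^I$, the values in $J_i$ are exactly those that come from cluster $i$ of $\sem x$. Since $c$ holds at most $\kappa$ values, some $J_i$ contains none of them. Fix such an $i$, and let $i\notin I$.

The pair $(u^{I\cup\{i\}},c)$ arises from $(u^I,c)$ by translating the values in $J_i$, within $J_i$, and fixing all other values. This map is injective. In the order case it is strictly increasing, since $J_i$ is an interval. Hence $\alpha(u^{I\cup\{i\}},c)=\alpha(u^I,c)$, and the terms of~\eqref{eq:cancel} cancel in pairs. \qed
\end{proof}

For the language of Example~\ref{ex:new} and $a\ne b$, the identity says that $f(abd)=f(a'bd)+f(ab'd)-f(a'b'd)$, where $a'$ and $b'$ are distinct fresh values. We say that an invariant function \emph{satisfies} $(\mathrm D_\kappa)$ if all instances of the identity hold for it.

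\mypar{Lifting Automata}
The two rules~\eqref{eq:read} and $(\mathrm D_\kappa)$ rewrite every data word into a signed sum of programs. A WRA can carry out this rewriting while it reads its input.

\begin{construction}\label{con:lift}
Let $\Hy=(\lambda,(M_\gamma)_\gamma,\eta)$ be a weighted automaton of dimension $r$ over $\Gamma_\kappa$. The WRA $\lift$ has a state $(p,j)$ of arity $j$ for all $p\in[r]$ and $0\le j\le\kappa$. Its final weight is $\eta_p$. Its initial weight is $\lambda_p$ if $j=0$, and zero otherwise. Let $\step(\bar a,\sigma,d)=(\gamma,\bar b)$. From the configuration $((p,j),\bar a)$, the letter $(\sigma,d)$ leads
\begin{itemize}
\item to $((p',|\bar b|),\bar b)$ with weight $M_\gamma(p,p')$, if $|\bar b|\le\kappa$;
\item to $((p',\kappa),\bar b^I)$ with weight $(-1)^{|I|+1}(M_\gamma M_{\drop(I)})(p,p')$ for every non-empty $I\subseteq[\kappa+1]$, if $|\bar b|=\kappa+1$.
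\end{itemize}
Weights with the same target are added, and all other transitions have weight zero. These weights are invariant, so $\lift$ is a non-guessing WRA with $\kappa$ registers.
\end{construction}

The rewriting produces exponentially many programs. To locate an error, however, it is enough to follow one of them.

\begin{lemma}[Processing Counterexamples]\label{lem:cex}
Let $f$ be invariant, let $\Hy$ be as above, and let $w$ be a word of length at most $m$ with $f(w)\ne\lift(w)$. Using at most $2^{\kappa+1}m$ evaluations of $f$ and time $\mathrm{poly}(r,2^\kappa,m)\cdot m^\kappa$, one can find
\begin{enumerate}
\item[(a)] a program $x$ of length at most $2m$ with $f_\kappa(x)\neq\Hy(x)$, or
\item[(b)] an instance of $(\mathrm D_\kappa)$ that fails for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance we may assume that the values of $w$ lie in $[m]$. For suffixes $v$ of $w$ and proper tuples over $[m]$, define column vectors by
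\begin{align*}
z(\bar a,\varepsilon)&=\eta &&\text{if } |\bar a|\le\kappa,\\
z(\bar a,(\sigma,d)v)&=M_\gamma\, z(\bar b,v) &&\text{if } |\bar a|\le\kappa,\ \step(\bar a,\sigma,d)=(\gamma,\bar b),\\
z(\bar b,v)&=\textstyle\sum_{I\ne\emptyset}(-1)^{|I|+1}M_{\drop(I)}\,z(\bar b^I,v) &&\text{if } |\bar b|=\kappa+1.
\end{align*}
There are at most $(m+1)^{\kappa+2}$ such vectors, and we tabulate them. For $|\bar a|\le\kappa$, induction on $v$ shows that the $p$th entry of $z(\bar a,v)$ is the value that $\lift$ computes on $v$ when started in $((p,|\bar a|),\bar a)$. In particular $\lift(w)=\lambda\, z((),w)$.

Call a triple $(x,\bar a,v)$, where $x$ is a program of height $|\bar a|$, \emph{bad} if
\[ f(x[\bar a]\,v)\ne\lambda M_x\,z(\bar a,v). \]
The triple $(\varepsilon,(),w)$ is bad. From a bad triple $(x,\bar a,v)$ we proceed as follows.
\begin{enumerate}
\item If $|\bar a|\le\kappa$ and $v=(\sigma,d)v'$, we move to $(x\gamma,\bar b,v')$, where $(\gamma,\bar b)=\step(\bar a,\sigma,d)$. Neither side of the inequality changes, by~\eqref{eq:read} and the definition of $z$.
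\item If $|\bar a|=\kappa+1$, we evaluate the $2^{\kappa+1}$ values of $f$ in the instance of $(\mathrm D_\kappa)$ for $x$, $\bar a$ and $v$. If the instance fails, we have~(b). Otherwise both sides of the inequality are the same signed sum of the corresponding sides for the triples $(x\,\drop(I),\bar a^I,v)$. So one of these triples is bad. We know both sides for each of them, and we move to a bad one.
\item If $|\bar a|\le\kappa$ and $v=\varepsilon$, then $f_\kappa(x)=f(x[\bar a])\ne\lambda M_x\eta=\Hy(x)$, and we have~(a).
\end{enumerate}
The first case occurs at most $m$ times, and the second only directly after the first. \qed
\end{proof}

\begin{theorem}[Representation]\label{thm:rep}
An invariant function $f$ is computed by a WRA with $\kappa$ registers iff it satisfies $(\mathrm D_\kappa)$ and $f_\kappa$ has finite rank. In that case $\lift$ computes $f$ whenever $\Hy$ computes $f_\kappa$.
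\end{theorem}

\begin{proof}
The conditions are necessary by Propositions~\ref{prop:rank} and~\ref{prop:drop}. If they hold, then some $\Hy$ computes $f_\kappa$ by Fact~\ref{fact}. For any such $\Hy$, neither outcome of Lemma~\ref{lem:cex} is possible, so $\lift$ agrees with $f$ on all words. \qed
\end{proof}

In particular, guessing can be removed from a WRA without adding registers.

\section{Learning Weighted Register Automata}\label{sec:learn}

Suppose first that the unknown function $f$ is known to be computed by a WRA with $\kappa$ registers. The learner $\Lreg$ runs an arbitrary learner $\learn$ for weighted automata over $\Gamma_\kappa$. A teaching assistant sits between $\learn$ and the teacher and simulates a teacher for $f_\kappa$.
\begin{itemize}
\item On a membership query $x$, the assistant answers $0$ if $x$ is not a program. Otherwise it asks the teacher for $f(\sem x)$ and returns the answer.
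\item On an equivalence query $\Hy$, the assistant submits $\lift$. If the teacher accepts, $\Lreg$ outputs $\lift$ and stops. Otherwise the assistant applies Lemma~\ref{lem:cex} to the counterexample and returns the resulting program to $\learn$.
\end{itemize}

\begin{theorem}[Correctness and Complexity]\label{thm:known}
Let $f$ be computed by a WRA with $\kappa$ registers. Suppose that $\learn$ learns $f_\kappa$ with at most $M$ membership queries and $E$ equivalence queries when its counterexamples have length at most $2m$. Then $\Lreg$ learns $f$ with at most $M+2^{\kappa+1}mE$ membership queries and $E$ equivalence queries.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:drop} excludes outcome~(b) of Lemma~\ref{lem:cex}. So every answer given to $\learn$ is a correct answer for $f_\kappa$, and every counterexample given to it has length at most $2m$. Unless $\Lreg$ stops earlier, $\learn$ proposes an automaton for $f_\kappa$ within its query bounds. The lift of that automaton computes $f$ by Theorem~\ref{thm:rep}. Each counterexample costs at most $2^{\kappa+1}m$ further membership queries. \qed
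\end{proof}

\section{Handling an Unknown Number of Registers}\label{sec:unknown}

Outcome~(b) of Lemma~\ref{lem:cex} proves that $\kappa$ registers are too few. The \emph{extended learner} therefore runs $\Lreg$ in rounds $\kappa=0,1,2,\dots$, with the learner of Fact~\ref{fact} as $\learn$. It abandons a round and starts the next one exactly when outcome~(b) occurs. This gives our main result.

\begin{theorem}\label{thm:main}
Let $f$ be computed by a WRA with $n$ states and $k$ registers, over any field, in the equality or the order case. The extended learner, which is told neither $n$ nor $k$, outputs a non-guessing WRA for $f$ whose number of registers is least among all WRAs for $f$.
\begin{enumerate}
\item On words, it asks at most $(k+1)(R+1)=\mathrm{poly}(N)$ equivalence queries and $\mathrm{poly}(N)\cdot(|\Sigma|+m)$ membership queries. It runs in time $\mathrm{poly}(N,|\Sigma|,m)\cdot m^k$.
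\item On trees of bounded arity, it asks $\mathrm{poly}(N)$ equivalence queries and $\mathrm{poly}(N,|\Sigma|,m)$ membership queries.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider words, and let $\kappa^*\le k$ be the least number of registers of a WRA for $f$. In a round $\kappa\le\kappa^*$, the function $f_\kappa$ has rank at most $R$ by Proposition~\ref{prop:rank}. All answers given to $\learn$ are correct for $f_\kappa$, whether or not $f$ satisfies $(\mathrm D_\kappa)$. So after at most $R+1$ equivalence queries, either the round has ended or $\learn$ has proposed an automaton for $f_\kappa$. In the latter case outcome~(a) is impossible, so that query ends the round too, by acceptance or by outcome~(b).

By Proposition~\ref{prop:drop}, outcome~(b) does not occur in round $\kappa^*$. Hence the teacher accepts a hypothesis with at most $\kappa^*$ registers, after at most $k+1$ rounds. Each round uses
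\[ O\bigl((|\Gamma_k|+\log m)R^2\bigr)+2^{k+1}m(R+1) \]
membership queries, where $|\Gamma_k|\le2(k+1)|\Sigma|+2^{k+1}$. The time bound follows from Fact~\ref{fact} and Lemma~\ref{lem:cex}, since the values of $\sem x$ are dyadic rationals with $O(|x|)$ bits.

For trees the argument is the same, using the tree versions of Propositions~\ref{prop:rank} and~\ref{prop:drop} and of Lemma~\ref{lem:cex} that are proved in Appendix~\ref{app:trees}. \qed
\end{proof}

\begin{remark}
The factor $m^k$ comes only from running the hypothesis on the counterexample. A teacher who holds a non-guessing WRA for $f$ can decide equivalence queries by the algorithm of~\cite{bfkm}.
\end{remark}

\section{Learning Data Languages}\label{sec:lang}

We now take $\F=\F_2$, so that a hypothesis accepts the inputs of value $1$. The reductions in this section are given in Appendix~\ref{app:lang}.

\begin{corollary}\label{cor:unamb}
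The languages of unambiguous register automata with $n$ states and $k$ registers, with guessing and with equality or order, can be learned with $\mathrm{poly}(N,|\Sigma|,m)$ membership and equivalence queries. This holds on words and on trees of bounded arity. On words, the running time is polynomial for each fixed $k$. For each fixed $B$, the same holds for automata with at most $B$ accepting runs on each input.
\end{corollary}

\begin{remark}\label{rem:bar}
Corollary~\ref{cor:unamb} covers deterministic register automata and, under their bar language semantics, bar word automata. Let $L$ be a language of closed bar strings accepted by a bar automaton over a finite alphabet with $k$ plain letters. Let $n$ be the size of the minimal DFA for the restriction of $L$ to that alphabet, which is the parameter used in~\cite{fmru}. Viewed as a data language with the labels `plain' and `bar', $L$ has an unambiguous automaton with at most $n2^k$ states and $k$ registers.
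\end{remark}

The next application concerns timed automata~\cite{ad} without silent transitions, whose guards compare single clocks with integers up to a known bound $C$. It uses the encoding of timed words by their fractional parts, as in~\cite{fhl}.

\begin{corollary}\label{cor:timed}
The languages of unambiguous timed automata with $n$ locations and $k\ge1$ clocks can be learned with a number of queries polynomial in $n\cdot k!\cdot(C+2)^k$, $|\Sigma|$ and $m$. The hypotheses are WRAs that read the encoding of a timed word.
\end{corollary}

Finally, the dependence on $n$ and $k$ in Theorem~\ref{thm:main} and Corollary~\ref{cor:unamb} cannot be improved by more than a polynomial.

\begin{proposition}\label{prop:lower}
Let $k\ge1$ and $n\ge2k+1$. Every deterministic learner for unambiguous register automata with $n$ states and $k$ registers needs at least $\sqrt N$ queries in the worst case. This holds for arbitrary hypotheses, a single label, and counterexamples of length less than $n$.
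\end{proposition}

\begin{proof}
Suppose that $L_1,\dots,L_t$ are disjoint non-empty languages and that each union of them is a possible target. The teacher can then decide for one index at a time whether $L_i$ is included. A membership query forces at most one decision. On an equivalence query, the teacher picks a word in an undecided $L_i$, decides against the hypothesis on that word, and returns it. So $t$ queries are needed. The languages of all words of length $i$, for $0\le i<n$, give $t=n$. Since $\max(n,N/n)\ge\sqrt N$, it remains to achieve $t=N/n$.

In the equality case, take for each permutation $\pi$ of $[k]$ the words similar to $1\cdots k\,\pi(1)\cdots\pi(k)$. In the order case, take for each $S\subseteq[k]$ the words similar to $1\cdots k$ followed by the elements of $S$ in increasing order. An automaton for a union of these languages collects the first values in $k$ states. On the $k$th letter it chooses one of the included permutations or subsets and arranges its registers accordingly. It then uses states $q_k,\dots,q_0$, where $q_j$ has arity $j$, the state $q_0$ is final, and $q_j$ for $j>0$ reads its first register, deletes it and moves to $q_{j-1}$. The input determines the choice, so the automaton is unambiguous. \qed
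\end{proof}

\section{Conclusion and Future Work}

We have shown that weighted and unambiguous register automata can be learned with a number of queries whose dependence on states and registers is optimal up to a polynomial. Name allocation and name dropping describe only a fragment of register automata over the Booleans. With signs, they describe all weighted register automata, and they do so for ordered data as well.

Three questions remain. The first is whether the factor $m^k$ in the running time can be avoided for unambiguous targets. The second is which other data domains admit a dropping identity. The third concerns infinite words, which the method of~\cite{fmru} handles for bar automata. Our rewriting does not apply there, since it would produce an infinite signed sum.

\appendix

\section{Details for Section~\ref{sec:ra}}\label{app:ra}

For a family of field elements, let $\sum^*$ denote its sum if it has finitely many non-zero members, and $0$ otherwise. If a family $(A_sB_t)_{s\in S,t\in T}$ has finitely many non-zero members, then
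\begin{equation}\label{eq:star}
\sum_{s,t}A_sB_t=\Bigl(\ssum_s A_s\Bigr)\Bigl(\ssum_t B_t\Bigr).
\end{equation}
Indeed, if one of the two families has infinitely many non-zero members, then the other is identically zero, and both sides vanish.

\mypar{Proof of Lemma~\ref{lem:cut}}
A run on $uv$ with configuration $c$ at the cut is a pair of a partial run on $u$ ending in $c$ and a partial run on $v$ starting in $c$. (For trees, $c$ is at the root of $u$ and at the hole of $v$.) Its weight is the product of their weights, where the initial weight is counted in the first factor and the final weight in the second. Let $\alpha(u,c)$ and $\beta(c,v)$ be the $\sum^*$ of the weights of these two kinds of partial runs.

By~\eqref{eq:star}, the runs through $c$ have total weight $\alpha(u,c)\beta(c,v)$, and this is non-zero for only finitely many $c$. An embedding with finite domain extends to a bijective embedding $\Q\to\Q$. Such a map acts bijectively on partial runs and preserves their weights, so $\alpha$ and $\beta$ are invariant. \qed

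\section{Details for Section~\ref{sec:drop}}\label{app:rank}

Let $f$ be computed by a WRA, on words or on trees, with $n$ states and $k$ registers. Put $P(j)=(2j+2)^k$ in the equality case and $P(j)=2^{4j+2+k}$ in the order case.

Call a pair $(\varphi,v)$ \emph{$j$-separated} if $\varphi\colon(0,j+1)\to\Q$ is an embedding, $v$ is a word or context, and for $0\le i\le j$ the set $K_i=\varphi((i,i+1))$ is an open interval containing no value of $v$.

\begin{lemma}\label{lem:sep}
Let $u$ range over the words or trees with values in $(0,j+1)$, and let $(\varphi,v)$ range over the $j$-separated pairs. The matrix with entries $f(\varphi(u)\,v)$ has rank at most $nP(j)$.
\end{lemma}

\begin{proof}
Each column $(\varphi,v)$ partitions $\Q$ into \emph{cells}. The \emph{past} cells are $K_0,\dots,K_j$. The \emph{shared} cells are $\{\varphi(1)\},\dots,\{\varphi(j)\}$. In the equality case, the rest of $\Q$ is a single \emph{future} cell. In the order case, the future cells are the $2j+2$ possibly empty gaps below, between and above the sets $K_0<\{\varphi(1)\}<K_1<\dots<K_j$. We index the cells in the same way for all columns, and in the order case we do so from left to right.

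The \emph{profile} of a configuration consists of its state and the index of the cell of each of its values. In the equality case there are $2j+2$ cells. In the order case there are $4j+3$ cells, and the indices form a non-decreasing sequence of length $\ell\le k$, with $\ell$ determined by the state. There are $\binom{4j+2+\ell}{\ell}$ such sequences. So at most $nP(j)$ profiles occur over all columns. By Lemma~\ref{lem:cut}, it suffices to show for each of these profiles $\theta$ that the matrix with entries
\begin{equation}\label{eq:block}
\sum_{c\text{ of profile }\theta}\alpha(\varphi(u),c)\,\beta(c,v)
\end{equation}
has rank at most one.

Given $\varphi$, a configuration $c$ of profile $\theta$ is determined by two tuples: the tuple $\bar s$ of $\varphi$-preimages of its values in past cells, and the tuple $\bar t$ of its values in future cells. Since $\theta$ is the profile of some configuration, properness only constrains values within the same past or future cell. Hence $(\bar s,\bar t)$ ranges over a product $S_\theta\times T_{\theta,\varphi}$, in which $S_\theta$ is non-empty and does not depend on the column.

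All values of $\varphi(u)$ lie in past and shared cells. So the comparison of an entry of $\bar t$ with a value of $\varphi(u)$ is fixed by $\theta$. Comparisons between values of $c$ are fixed by properness. Every other comparison in the pair $(\varphi(u),c)$ is between two images under $\varphi$, and can be made on the preimages. Thus the similarity class of $(\varphi(u),c)$ depends only on $u$, $\theta$ and $\bar s$, and we can write $\alpha(\varphi(u),c)=A(u,\theta,\bar s)$.

The past cells are intervals that contain no value of $v$. So the similarity class of $(c,v)$ does not depend on $\bar s$, and we can write $\beta(c,v)=B(\varphi,v,\theta,\bar t)$. By~\eqref{eq:star}, the entry~\eqref{eq:block} equals
\[ \Bigl(\ssum_{\bar s\in S_\theta}A(u,\theta,\bar s)\Bigr)\Bigl(\ssum_{\bar t\in T_{\theta,\varphi}}B(\varphi,v,\theta,\bar t)\Bigr), \]
which is a function of the row times a function of the column. \qed
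\end{proof}

\mypar{Proof of Proposition~\ref{prop:rank}}
In the matrix $(f_\kappa(xy))_{x,y}$, the rows of non-programs are zero. Group the other rows by their height $j\in\{0,\dots,\kappa+1\}$. Whether $xy$ is a program depends only on $j$ and $y$; if it is not, the column $y$ is zero within that group.

If $xy$ is a program, then $\sem{xy}=\varphi(\sem x)\,v$, where $\varphi$ is the composite of the maps applied by the instructions of $y$, and $v$ consists of the letters appended by them. Both depend only on $j$ and $y$. We claim that $(\varphi,v)$ is $j$-separated and that no $K_i$ contains an integer. This holds for $y=\varepsilon$. Each further instruction applies an embedding that maps every interval $(l,l+1)$, for $l$ an integer, affinely into another such interval. It then appends at most one value, which is an integer. Both operations preserve the claim.

By Lemma~\ref{lem:sep}, each of the at most $k+2$ groups has rank at most $nP(k+1)$. This gives the bound $R$. It is polynomial in $N$ because $2^k\le2\cdot k!$ and $k^k\le(k!)^2$. \qed

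\section{Details for Section~\ref{sec:unknown}: Trees}\label{app:trees}

Let the constant $\rho\ge1$ bound the arities in $\Sigma$, and put $W=\rho\kappa+1$.

\mypar{Programs}
The ranked alphabet $\Gamma_\kappa$ has the unary symbols $\drop(I)$ for $\emptyset\ne I\subseteq[\kappa+1]$. They apply to programs of any height $j>\kappa$, exactly as in Definition~\ref{def:prog}. It also has an $\ell$-ary symbol $\gamma=\join(\sigma,i,j,g_1,\dots,g_\ell)$ for all $\ell$-ary $\sigma$, all $1\le i\le j\le W$, and all embeddings $g_t\colon[j_t]\to[j]$ with $j_t\le\kappa$. Put $g_t(0)=0$.

If $x_t$ is a program of height $j_t$ for each $t\in[\ell]$, then $\gamma(x_1,\dots,x_\ell)$ is a program of height $j$. It denotes the tree with root $(\sigma,i)$ whose $t$th subtree arises from $\sem{x_t}$ by the embedding
\[ l\mapsto g_t(l),\qquad l+\xi\mapsto g_t(l)+(t-1+\xi)/\ell\quad(0<\xi<1). \]
The function $f_\kappa$ and the trees $x[\bar a]$ are defined as for words. There are at most $(W+1)^\kappa$ choices for $g_t$ in the equality case and at most $2^W$ in the order case. So $|\Gamma_\kappa|\le|\Sigma|\cdot\mathrm{poly}(N)$ for $\kappa\le k$.

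\mypar{Finite Rank}
The proof of Proposition~\ref{prop:rank} applies, with the induction running from the hole of the context $y$ to its root. At a $\join$, the non-integer values of different children receive fractional parts in disjoint intervals, and integers stay integers. Hence the other children contribute no value to any $K_i$. So for $\kappa\le k$ the rank of $f_\kappa$ is at most $(W+1)\,n\,P(W)=\mathrm{poly}(N)$.

\mypar{Lifting}
Take proper tuples $\bar a_1,\dots,\bar a_\ell$ of length at most $\kappa$ and a letter $(\sigma,d)$. Let $\bar b$ list the distinct values of $\bar a_1\cdots\bar a_\ell\,d$, in order of first occurrence (equality) or increasingly (order). Let $\gamma=\join(\sigma,i,|\bar b|,g_1,\dots,g_\ell)$, where $b_i=d$ and $g_t(l)$ is the position in $\bar b$ of the $l$th entry of $\bar a_t$. We call $(\gamma,\bar b)$ the \emph{step} for these data.

Let $\Hy$ be a weighted tree automaton of dimension $r$ over $\Gamma_\kappa$. Consider finite formal sums of terms $e\otimes\bar a$, linear in $e\in\F^r$, with $\bar a$ proper. Define a linear map on them by
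\[
\mathrm{red}(e\otimes\bar a)=\begin{cases}
e\otimes\bar a & \text{if } |\bar a|\le\kappa,\\
\sum_{\emptyset\ne I\subseteq[\kappa+1]}(-1)^{|I|+1}\,\mathrm{red}\bigl(M_{\drop(I)}(e)\otimes\bar a^I\bigr) & \text{otherwise.}
\end{cases}
\]
The states and final weights of $\lift$ are as in Construction~\ref{con:lift}. Identify the configuration $((p,|\bar a|),\bar a)$ with $e_p\otimes\bar a$, where $e_p$ is the $p$th unit vector. The transition from the configurations $e_{p_t}\otimes\bar a_t$ on $(\sigma,d)$ to $c$ has as its weight the coefficient of $c$ in $\mathrm{red}(M_\gamma(e_{p_1},\dots,e_{p_\ell})\otimes\bar b)$, where $(\gamma,\bar b)$ is the step. This defines a non-guessing WRA with $\kappa$ registers.

\mypar{Hybrids}
The triples in the proof of Lemma~\ref{lem:cex} are replaced by \emph{hybrids}. A hybrid is a data tree with positive integer values in which some disjoint subtrees have been replaced by special leaves $(x_1,\bar a_1),\dots,(x_h,\bar a_h)$, listed from left to right. Here $x_s$ is a program of height $|\bar a_s|$, and $\bar a_s$ is a proper tuple of positive integers. A hybrid has two values.
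\begin{itemize}
\item Its \emph{$\Hy$-value} is obtained by evaluating $\lift$ bottom-up and multilinearly, where a special leaf $(x,\bar a)$ supplies the combination of configurations $\mathrm{red}(e(x)\otimes\bar a)$.
\item For its \emph{$f$-value}, choose strictly increasing maps $\omega_1,\dots,\omega_h\colon(0,1)\to(0,1)$ such that the image of $\omega_s$ lies below that of $\omega_{s+1}$. Let $\psi_s$ fix the integers and send $a+\xi$ to $a+\omega_s(\xi)$ for $0<\xi<1$. Substitute $\psi_s(x_s[\bar a_s])$ for the $s$th special leaf and apply $f$.
\end{itemize}
The values $a+\omega_s(\xi)$ are ordered lexicographically by $(a,s,\xi)$, with the integer $a$ counted as $(a,0,0)$. So the $f$-value does not depend on the choice of the $\omega_s$.

A \emph{join move} takes an ordinary node whose children, possibly none, are all special leaves of height at most $\kappa$. If $(\gamma,\bar b)$ is the step at this node, the move replaces its subtree by the special leaf consisting of $\gamma$ applied to the children's programs, and $\bar b$. It preserves the $\Hy$-value by the definition of $\lift$. The children are consecutive special leaves, and $\gamma$ orders their fractional parts first by child and then by $\xi$. So the move also preserves all comparisons, and hence the $f$-value.

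A \emph{drop move} replaces a special leaf $(x,\bar b)$ of height greater than $\kappa$ by $(\drop(I)(x),\bar b^I)$. By the definition of $\mathrm{red}$, the old $\Hy$-value is the sum over $I\neq\emptyset$ of the new $\Hy$-values, with signs $(-1)^{|I|+1}$. For trees, $(\mathrm D_\kappa)$ is the statement that the same equation always holds for the $f$-values.

\mypar{The Dropping Identity}
Let $f$ be computed by a WRA with $\kappa$ registers, and let $(x,\bar b)$ be the $s$th special leaf of a hybrid, of height greater than $\kappa$. Define the trees $u^I$ as in the proof of Proposition~\ref{prop:drop}. The proof of~\eqref{eq:cancel} applies unchanged, because the values from clusters above $\kappa+1$ do not depend on $I$ and lie outside all $J_i$.

On the finitely many values of the trees $u^I$, the map $\psi_s$ agrees with a bijective embedding $\pi\colon\Q\to\Q$. So $\alpha(\psi_s(u^I),c)=\alpha(u^I,\pi^{-1}(c))$, and~\eqref{eq:cancel} also holds for the trees $\psi_s(u^I)$. By Lemma~\ref{lem:cut},
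\[ \sum_{I\subseteq[\kappa+1]}(-1)^{|I|}f(\psi_s(u^I)\,v)=0 \]
for every context $v$. Take for $v$ the rest of the hybrid after substitution. The terms with $I\ne\emptyset$ are then the new $f$-values. The term with $I=\emptyset$ is the old $f$-value, computed with $\xi\mapsto\omega_s(\xi/2)$ in place of $\omega_s$. This proves $(\mathrm D_\kappa)$.

\mypar{Processing Counterexamples}
A counterexample with at most $m$ nodes and values in $[m]$ is a hybrid whose two values differ. If some special leaf has height greater than $\kappa$, we test $(\mathrm D_\kappa)$ there with $2^{\kappa+1}$ queries. Either the test fails, or some drop move leads to a hybrid whose two values still differ, and we make that move. If there is no such leaf, we make a join move.

There are at most $m$ join moves, each followed by at most $W$ drop moves. Unless a test fails, we end with a single special leaf $(x,\bar a)$ of height at most $\kappa$. Its two values are $f_\kappa(x)$ and $\Hy(x)$. So Lemma~\ref{lem:cex} holds for trees with at most $2^{\kappa+1}Wm$ queries and a program of size at most $(W+1)m$; we make no claim about time. The proofs of Theorems~\ref{thm:rep} and~\ref{thm:main} now apply to trees, using parts~1 and~3 of Fact~\ref{fact}. \qed

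\section{Details for Section~\ref{sec:lang}}\label{app:lang}

\mypar{Proof of Corollary~\ref{cor:unamb}}
The unambiguous case follows from Remark~\ref{rem:nf} and Theorem~\ref{thm:main}. Now let $\nu(w)\le B$ be the number of accepting runs on $w$. Over $\Q$, the characteristic function of the language is
\[ \chi=\sum_{i=1}^B(-1)^{i+1}\binom{\nu}{i}, \]
a linear combination of $\nu,\nu^2,\dots,\nu^B$. The power $\nu^i$ is computed by the $i$-fold product automaton. In normal form, its states also record how $i$ proper tuples are merged into one. There are at most $(Bk+1)^{Bk}$ ways to do so in the equality case and at most $2^{B^2k}$ in the order case. So $\chi$ is computed over $\Q$ by a WRA with $Bk$ registers and $\mathrm{poly}(N)$ states.

Hence $\chi$ satisfies $(\mathrm D_{Bk})$, and $\chi_{Bk}$ has rank $\mathrm{poly}(N)$ over $\Q$. Both facts carry over to $\F_2$: the identity has integer coefficients, and the rank of a $0/1$ matrix does not grow modulo $2$. By Theorem~\ref{thm:rep}, $\chi$ is computed over $\F_2$ by a WRA with $Bk$ registers and $\mathrm{poly}(N)$ states. Since $(Bk)!$ is polynomial in $k!$ and $2^{Bk}$ is polynomial in $2^k$, Theorem~\ref{thm:main} gives the claim. \qed

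\mypar{Details for Remark~\ref{rem:bar}}
A bar letter binds the later plain occurrences of its name, up to the next bar letter with that name. Two closed bar strings are $\alpha$-equivalent iff they have their bar letters at the same positions and the same binding relation~\cite[Sec.~4]{fmru}. Call a binder that has been read \emph{live} if it binds an occurrence that is still to come.

To rename a closed string into the finite alphabet, we must give each binder a name that no live binder carries. The bar letter of this name must be in the alphabet, and so must its plain letter if the binder binds anything. Whether such a name is available depends only on the number of live binders, and not on earlier choices. So always taking the least available name succeeds whenever any renaming does.

The register automaton feeds this renaming to the DFA. Its state holds the DFA state and the set of names in use, and its registers hold the corresponding input values. At each letter it guesses whether the binder concerned will be live afterwards, and it keeps the value exactly in that case. A plain letter must match a register, and a bar letter must differ from all registers. At the end the DFA must accept and no name may be in use. A wrong guess violates one of these conditions at the next occurrence of the value, or at the end. So the automaton accepts $L$ and is unambiguous.

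\mypar{Proof of Corollary~\ref{cor:timed}}
Encode a timed word $(\sigma_1,t_1)\cdots(\sigma_\ell,t_\ell)$, with rational timestamps $0=t_0\le t_1\le\dots\le t_\ell$, as the ordered data word
\[ (\#,d_0)\,((\sigma_1,h_1),d_1)\cdots((\sigma_\ell,h_\ell),d_\ell), \]
where $d_i=t_i-\lfloor t_i\rfloor$ and $h_i=\min(C+1,\lfloor t_i\rfloor-\lfloor t_{i-1}\rfloor)$. A data word with labels of this shape is similar to an encoding iff $d_0$ is its least value and $h_i=0$ implies $d_{i-1}\le d_i$. Two registers check this deterministically.

Consider a clock last reset at time $t_l$. At time $t_i$, its comparisons with the integers up to $C$ are determined by $\min(C+1,h_{l+1}+\dots+h_i)$ and by the comparison of $d_l$ with $d_i$. We keep the former in the state and $d_l$ in a register. This gives a register automaton with $k+2$ registers and $O(n(C+2)^k(k+3)^{k+2})$ states in normal form. Its accepting runs on a word similar to an encoding correspond one-to-one to those of the timed automaton, and it rejects all other words. So it is unambiguous.

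We apply Corollary~\ref{cor:unamb} to its language. A membership query is answered negatively if the word is not similar to an encoding, and otherwise by decoding it and asking the teacher. The encoding of a timed counterexample is a counterexample for the data language. We stop as soon as the teacher accepts a hypothesis. \qed

\end{document}
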